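\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Minimum Cuts of Non-Sparse Graphs in Linear Work\\ and Logarithmic Depth, without Concurrent Writes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $\epsilon>0$, we compute a minimum cut of a weighted graph with high probability in $O(m+n^{1+\epsilon})$ work and $O(\log n)$ depth on an exclusive-write (CREW) PRAM. When $m\ge n^{1+\epsilon}$, both bounds match unconditional lower bounds. The previous algorithm for such graphs, by L\'opez-Mart\'inez, Mukhopadhyay and Nanongkai [SPAA'21], takes $O(m\log n)$ work and $O(\log^3 n)$ depth in a model with concurrent writes. Our weights are integers of $O(\log n)$ bits; if concurrent writes are allowed, they may be arbitrary positive reals. We replace tree packing by a constant number of rounds of connectivity on random subgraphs, and we show how to compare near-minimum cuts without sorting all the edges.
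\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and positive edge weights. The min-cut problem asks for a partition of $V$ into two nonempty sides that minimizes the weight of the edges between them, and for this weight $\lambda$. We consider randomized algorithms that are correct with high probability (w.h.p.), that is, with probability $1-n^{-c}$ for any desired constant $c$.

Sequentially, Karger \cite{Kar00} solved the problem in $O(m\log^3 n)$ time. He packs spanning trees so that one of them has at most two edges in a minimum cut, and then searches these \emph{2-respecting} cuts. Faster searches led to $O(m\log^2 n)$ time \cite{GMW20} and to $O(m\log n+n^{1+\epsilon})$ time \cite{MN20,GMW21}. Two recent preprints give deterministic linear-time algorithms \cite{GH26,Pre26}.

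In parallel, Geissmann and Gianinazzi \cite{GG18} obtained $O(m\log^4 n)$ work. Anderson and Blelloch \cite{AB21} lowered this to $O(m\log^2 n)$, and L\'opez-Mart\'inez, Mukhopadhyay and Nanongkai \cite{LMN21} to $O(m\log n+n^{1+\epsilon})$. All three algorithms have depth $O(\log^3 n)$, since they pack trees by $O(\log^2 n)$ successive minimum spanning tree computations. Logarithmic depth can be had by running $O(n^2\log n)$ copies of the contraction algorithm \cite{Kar93}, but at the price of $O(mn^2\log n)$ work.

\paragraph{Our results.} For non-sparse graphs we make the work linear and the depth logarithmic at the same time, using only exclusive writes.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, a minimum cut of a graph with positive integer weights of size $n^{O(1)}$ can be computed w.h.p.\ on a CREW PRAM with $O(m+n^{1+\epsilon})$ work and $O(\log n)$ depth.
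\end{theorem}

The model of \cite{LMN21} allows concurrent writes. There we need no bound on the weights.

\begin{theorem}\label{thm:real}
With concurrent writes and unit-cost arithmetic on weights, the bounds of Theorem~\ref{thm:main} hold for arbitrary positive real weights.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Source} & \textbf{Work} & \textbf{Depth}\\ \hline
\cite{GG18} & $O(m\log^4 n)$ & $O(\log^3 n)$\\
\cite{AB21} & $O(m\log^2 n)$ & $O(\log^3 n)$\\
\cite{LMN21} & $O(m\log n+n^{1+\epsilon})$ & $O(\log^3 n)$\\ \hline
Theorem~\ref{thm:main} (CREW) & $O(m+n^{1+\epsilon})$ & $O(\log n)$\\
Lower bound (CREW) & $\Omega(m)$ & $\Omega(\log n)$\\ \hline
\end{tabular}
\caption{Randomized parallel algorithms for weighted min-cut, with $\epsilon>0$ a constant.}
\end{table}

Theorem~\ref{thm:main} is optimal in both measures when $m\ge n^{1+\epsilon}$. For the work, join two connected graphs with very heavy edges by $m/2$ edges of weight 1 or 2. Then $\lambda$ is the sum of these $m/2$ weights. For the depth, take a connected graph with all weights 2 and attach $n/2$ leaves by edges of weights $2-x_i$, where $x_i\in\{0,1\}$. Then $\lambda$ reveals the OR of the $x_i$. This takes $\Omega(\log n)$ steps on a randomized CREW PRAM with any number of processors \cite{CDR86,DKR94}.

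{\em Remark:} We do not obtain linear work on sparse graphs. Our $\epsilon$ must be a constant, and when $m$ is close to $n$ the earlier algorithms use less work than ours. We have made no attempt to keep constants small.

\medskip
The obstacle to logarithmic depth is the tree packing. We use the fact that $n^{\epsilon}$ trials on a sparse skeleton are affordable, so a trial need only succeed with probability about $n^{-\epsilon}$. A trial repeatedly sets aside the edges whose endpoints are not reliably connected in a random subgraph, and contracts the rest. A constant number of such phases contract the whole graph. In a lucky trial, the edges of the minimum cut are contracted only in heavy bundles, and there is room for very few of these.

The obstacle to linear work is that we now have many trees, and can afford only $O(1)$ passes over the edges for all of them together. As in \cite{MN20,GMW21}, we search each tree through Monge matrices and evaluate cuts by range queries. We translate the queries of all trees to one common vertex order. With concurrent writes this is enough. Without them, building the range structure calls for integer sorting in linear work and logarithmic depth, for which we know no algorithm. We avoid it by showing that, as far as near-minimum cuts are concerned, the edges fall into $O(\log n)$ types per vertex, apart from a light set that can be sampled. This improves the accuracy of our estimates by a factor $n^{\Omega(1)}$, and a constant number of such improvements identify an exact minimum.

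\paragraph{Organization.} Section~\ref{sec:prelim} collects tools and builds the skeleton. Section~\ref{sec:tree} finds the trees, and Section~\ref{sec:eval} estimates near-minimum cuts. Section~\ref{sec:exact} combines them to prove Theorems~\ref{thm:main} and~\ref{thm:real}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model of Computation}

We use a CREW PRAM with words of $O(\log n)$ bits, unit-cost arithmetic, and random words. Work is the number of operations and depth is the number of parallel steps. The input is a simple graph given by adjacency arrays. Each edge has two \emph{entries}, one in the array of each endpoint, and they point to each other.

The following operations take $O(\log n)$ depth on inputs of size $N$, where $n\le N\le n^{O(1)}$.
\begin{itemize}
\item Segmented prefix sums and compaction take $O(N)$ work \cite{JaJa92}.
\item Stable sorting of integer keys of size $\log^{O(1)}n$ takes $O(N)$ work. (Use $O(1)$ passes of radix sort in base $\lceil\log n\rceil$, with $\lceil\log n\rceil$ consecutive keys per processor.)
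\item Comparison sorting \cite{Col88}, spanning forests and components \cite{CHL01}, and rooting, preorder numbering and subtree sums in forests \cite{JaJa92} take $O(N\log n)$ work.
\item A minimum spanning forest takes $O(N)$ work w.h.p.\ \cite{PR02}.
\end{itemize}
By the last item we may assume that $G$ is connected. Random real numbers are truncated to $O(\log n)$ bits, and the resulting error is absorbed in the failure probability. A run that exceeds the stated bounds is stopped.

\subsection{Notation and Parameters}

A cut is given by one of its sides $U$, and $\partial U$ is its edge set. Its \emph{slack} is $w(\partial U)-\lambda$. We write $e\subseteq U$ if both ends of $e$ lie in $U$, and $[P]$ for the indicator of a statement $P$. An edge set \emph{spans} $e$ if it connects the ends of $e$. The multigraph $H/F$ is obtained from $H$ by contracting $F$. A cut is determined by the edges it shares with a spanning tree: its side that avoids the root is the symmetric difference of the subtrees below those edges. For every integer $\alpha\ge1$, at most $n^{2\alpha}$ cuts have weight at most $\alpha\lambda$ \cite{KS96}.

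Fix an integer constant $h$, and let $b$ be the least power of two with $b^h\ge n$. \emph{Exponents in expressions $b^{O(1)}$ are absolute constants, independent of $h$.} Hence $nb^{O(1)}=O(n^{1+\epsilon})$ for a suitable $h=O(1/\epsilon)$. Other hidden constants may depend on $h$, on the exponent in the weight bound, and on the exponent in the failure probability. We take $n$ large, so that $b$ exceeds every constant and every fixed power of $\log n$ that we meet.

\subsection{Range Searching}

A \emph{box} in $[n]^d$ is a product of intervals. Given a numbering of $V$, a vertex set is \emph{simple} if it is presented as a disjoint union of $b^{O(1)}$ intervals. The next lemma is a variant of the high-degree range trees of \cite{GMW21,LMN21}. It is proved in the appendix.

\begin{lemma}\label{lem:range}
Let $d\le4$ and $p,q\le n^{O(1)}$. Each of the following takes $O(\log n)$ depth.
\begin{enumerate}
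\item[(a)] Given $p$ weighted points and $q$ boxes in $[n]^d$, find the total weight in each box. The work is $O(p\log n)+qb^{O(1)}$. With concurrent writes it is $O(p)+(n+q)b^{O(1)}$ w.h.p.
\item[(b)] Given $p$ points and $q$ weighted boxes in $[n]^d$, find for each point the total weight of the boxes containing it. The work is $O(p)+qb^{O(1)}$.
\item[(c)] Given two numberings of $V$, and $q$ sets that are simple in the first and are promised to be unions of $b^{O(1)}$ intervals in the second, present them as simple sets in the second. The work is $(n+q)b^{O(1)}$.
\end{enumerate}
\end{lemma}

\subsection{Graph Skeletons}

We build a skeleton in the sense of Karger \cite{Kar99}. To keep it small we first contract at random, with an analysis in the spirit of the sampling lemma of \cite{KKT95}.

\begin{lemma}\label{lem:skeleton}
With $O(m)+nb^{O(1)}$ work and $O(\log n)$ depth we can compute a partition of $V$, an unweighted multigraph $H$ on its parts with $nb^{O(1)}$ edges, and a number $\rho$, such that w.h.p.:
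\begin{enumerate}
\item[(i)] some minimum cut $U^*$ of $G$ is a union of parts;
\item[(ii)] $b^7\le\rho\lambda\le2b^9$;
\item[(iii)] $|\partial_H U|=(1\pm b^{-3})\rho\,w(\partial U)$ for every cut $U$ that is a union of parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a minimum cut $U^*$. Repeat the following a sufficiently large constant number of times, indexed by $i$. Give each edge the key $\xi_e/w(e)$, with $\xi_e$ uniform in $(0,1)$, and compute a minimum spanning tree for these keys. Let $E_i(p)$ be the set of edges of key at most $p$. Let $\theta$ be the least $p$ for which all the $E_i(p)$ are connected. The trees give $\theta$ and the components of every $E_i(p)$.

The set $E_i(p)$ misses a given edge set of weight $x$ with probability at most $e^{-px}$. By cut counting, w.h.p.\ every $E_i(b/\lambda)$ is connected. On the other hand, $E_i(1/(b\lambda))$ meets $\partial U^*$ with probability at most $1/b$, so w.h.p.\ one of these sets misses $\partial U^*$. Thus $1/b<\theta\lambda\le b$.

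Put two vertices in the same part if they are connected in every $E_i(\theta/b^2)$. Since $\theta/b^2\le1/(b\lambda)$, property (i) holds. Let $W$ be the weight of the edges between parts, and let $p_0=1/(b^3\lambda)<\theta/b^2$. A union bound over the at most $n^n$ partitions of $V$ shows that w.h.p.\ the weight between the components of $E_i(p_0)$ is at most $2n\ln n/p_0$. Summing over $i$ gives $W\le nb^4\lambda$.

Let $H$ consist of $M=\lceil W\theta b^8\rceil\le2nb^{13}$ edges, drawn independently in proportion to weight from the edges between parts. We draw them by prefix sums and binary search. Put $\rho=M/W$. Then (ii) holds, since $W\ge\lambda$. By the Chernoff bound, a cut of weight $\alpha\lambda$ violates (iii) with probability at most $2e^{-\alpha b/3}$. Cut counting completes the proof.
\end{proof}

\section{Finding Trees without Packing}\label{sec:tree}

The goal of this section is the following substitute for tree packing.

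\begin{theorem}\label{thm:tree}
Let $H$ be a multigraph with at most $n$ vertices, $nb^{O(1)}$ edges and edge connectivity $\kappa\ge1$. Let $C$ be the edge set of a cut with $|C|\le\min\{1.01\kappa,b^{10}\}$. Given $H$ and $\kappa$, Algorithm~\ref{alg:tree} takes $nb^{O(1)}$ work and $O(\log n)$ depth. With probability at least $b^{-O(1)}$ it returns a spanning tree $T$ and a list of triples of edges of $T$, such that $T\cap C$ has at most two edges or is a listed triple.
\end{theorem}

Put $t=b^{10}$ and $J=101h$.

\begin{definition}[Mass and samples]
The \emph{mass} of an edge set $D$ is $\mu(D)=100|D|/\kappa$. A \emph{sample} of an edge set $A$ omits each edge of $A$ independently with probability $t^{-100/\kappa}$.
\end{definition}

So every cut has mass at least 100, we have $\mu(C)\le101$, and a sample of $A$ misses $D\subseteq A$ with probability exactly $t^{-\mu(D)}$.

\begin{algorithm}[H]
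\caption{\textsc{One trial}}\label{alg:tree}
\begin{algorithmic}[1]
\State $F\gets\emptyset$.
\For{$h$ phases}
 \State Let $H'=H/F$, and let $A_0$ be its set of non-loop edges.
 \For{$i=0$ to $J-1$} \Comment{peeling}
  \State Draw $t^{45}$ independent samples of $A_i$.
  \State Let $A_{i+1}$ be the set of edges of $A_i$ that all these samples span in $H'$.
 \EndFor
 \State Choose $j\in\{0,\dots,J-1\}$ uniformly, and draw a fresh sample $R$ of $A_j$.
 \State Find a spanning forest $F_1$ of $R$ in $H'$, and a spanning forest $F_2$ of $A_{j+1}$ in $H'/R$.
 \State For each edge of $A_{j+1}$ whose ends in $H'/R$ are joined by a path of exactly three edges of $F_2$, list these three edges.
 \State $F\gets F\cup F_1\cup F_2$.
\EndFor
\State If $F$ is a spanning tree, return it with the list.
\end{algorithmic}
\end{algorithm}

The samples of one peeling step are processed in parallel. Paths of length three are found by rooting $F_2$ and inspecting three ancestors of each endpoint. The algorithm thus consists of $O(h^2)$ rounds of spanning forest computations and similar operations, which gives the work and depth bounds.

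Classifying elements by the probability that a random set spans them, and stopping such an iteration at a random step, are ideas from contention resolution in matroids \cite{FSZ16,FSZ25}. Here we use them with polynomially small probabilities.

\subsection{Peeling Removes Few Edges}

Fix a phase in which $H'$ has $N\ge2$ vertices. Let $c(X)$ be the number of components of $(V(H'),X)$. Call an edge set $B$ \emph{dense} if
\[
\mu(D)\ge49\,\bigl(c(B\setminus D)-c(B)\bigr)\qquad\text{for all }D\subseteq B .
\]

\begin{claim}\label{clm:dense}
If $B$ is dense, the edges of $B$ that a sample of $B$ fails to span have expected mass at most $Nt^{-48}$.
\end{claim}

\begin{proof}
Let each edge of $B$ arrive after an independent exponential time of rate $(100/\kappa)\ln t$. Let $X_s$ be the set that has arrived by time $s$, so that $X_1$ is a sample. Let $D_s$ be the set of edges of $B$ not spanned by $X_s$. Put $f(s)=\E[c(X_s)-c(B)]$ and $u(s)=\E[\mu(D_s)]$.

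An arrival lowers $c(X_s)$ exactly when it belongs to $D_s$, so $f'=-u\ln t$. Since $c(B\setminus D_s)=c(X_s)$, density gives $u\ge49f$. Hence $f(s)\le Nt^{-49s}$. As $u$ is nonincreasing,
\[
0.02\,u(1)\ln t\le f(0.98)\le Nt^{-48}.
\]
Finally, $\ln t\ge50$ for large $n$.
\end{proof}

The sets $A_i$ need not be dense. We compare them with dense subsets, using a charging argument like the one for weak edges in \cite{BK15}.

\begin{lemma}\label{lem:peel}
With probability at least $1/2$, the peeling satisfies both of the following.
\begin{enumerate}
\item[(P1)] $c(A_J)-1\le(N-1)/t$.
\item[(P2)] For all $i<J$ and $e\in A_{i+1}$, a fresh sample of $A_i$ fails to span $e$ with probability at most $t^{-44}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{trim} an edge set, delete sets $D$ that violate the density condition until none is left. For the analysis only, let $B_0$ be $A_0$ trimmed, and let $B_{i+1}$ be $B_i\cap A_{i+1}$ trimmed. Then $B_i\subseteq A_i$ is dense and is fixed before the samples of $A_i$ are drawn. Each of these samples contains a sample of $B_i$. By Claim~\ref{clm:dense}, the quantity $Y=\sum_{i<J}\mu(B_i\setminus A_{i+1})$ has $\E[Y]\le JNt^{-3}$.

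Trimming deletes mass at most 49 for each component it creates. If $c(B_J)\ge2$, then every component of $B_J$ has boundary of mass at least 100 in $H'$. Therefore
\[
50\,(c(B_J)-1)\le\mu(A_0\setminus B_J)\le Y+49\,(c(B_J)-1).
\]
So $c(A_J)-1\le c(B_J)-1\le Y$, and by Markov's inequality (P1) fails with probability at most $2J/t^2$.

An edge whose failure probability exceeds $t^{-44}$ enters $A_{i+1}$ with probability at most $e^{-t}$. A union bound shows that (P2) holds w.h.p.
\end{proof}

\subsection{Good Phases}

Write $C_i=C\cap A_i$.

\begin{definition}[Good phase]
A phase is \emph{good} if $N=1$, or if (P1), (P2) and the following hold.
\begin{enumerate}
\item[(G1)] $\mu(C_j\setminus C_{j+1})\le1/h$.
\item[(G2)] $R\cap C=\emptyset$.
\item[(G3)] For every $D\subseteq C_j$ with $\mu(D)<42$, the set $(R\setminus C)\cup(C_j\setminus D)$ spans all of $C_{j+1}$ in $H'$.
\end{enumerate}
\end{definition}

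Condition (G2) is unlikely. However, almost all the edges that $R$ must miss become loops in the same phase, so we pay for them only once.

\begin{lemma}\label{lem:good}
All phases are good with probability at least $(4J)^{-h}t^{-102}$.
\end{lemma}

\begin{proof}
Condition on the earlier phases and on a peeling that satisfies (P1) and (P2). Since $\mu(C_0)\le101=J/h$, some $j$ satisfies (G1). Condition also on choosing such a $j$, which has probability at least $1/J$. Then (G2) has probability $t^{-\mu(C_j)}\ge t^{-1/h-\mu(C_{j+1})}$.

Condition (G3) depends only on $R\setminus C$, so it is independent of (G2). Fix $e\in C_{j+1}$, and suppose that $R\setminus C$ violates (G3) for $e$ and some set $D$. With conditional probability at least $t^{-42}$, the sample $R$ misses $D$, and then it does not span $e$. By (P2), a violation for $e$ therefore has probability at most $t^{-44}/t^{-42}=t^{-2}$. Since $|C|\le t$, condition (G3) holds with probability at least $1/2$.

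Let $x_k$ be the mass of the edges of $C$ not spanned by $F$ after $k$ phases. Let $\Psi_k=t^{-x_k}$ if these $k$ phases are good, and $\Psi_k=0$ otherwise. A phase lowers $x_k$ by at least $\mu(C_{j+1})$. The estimates above thus give
\[
\E[\Psi_{k+1}\mid\text{the first $k$ phases}]\ge\frac{t^{-1/h}}{4J}\,\Psi_k .
\]
This also holds when $N=1$. The lemma follows from $\Psi_0\ge t^{-101}$ and $\Psi_h\le1$.
\end{proof}

\begin{lemma}\label{lem:three}
If all phases are good, then $F$ is a spanning tree, and $F\cap C$ has at most two edges or is a listed triple.
\end{lemma}

\begin{proof}
Each phase contracts $A_{j+1}\supseteq A_J$. By (P1) and $t^h\ge n$, one vertex remains at the end.

For each phase, let $\Gamma$ be the multigraph formed by the non-loop edges of $C_{j+1}$ in $H'/R$, without isolated vertices. Let $v(\Gamma)$ be its number of vertices. By (G2), the edges of $C$ added in this phase form a forest in $\Gamma$.

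Every nonempty edge cut $D'$ of $\Gamma$ has mass at least 41. Indeed, for $D=D'\cup(C_j\setminus C_{j+1})$, the set $R\cup(C_j\setminus D)$ spans no edge of $D'$. So $\mu(D)\ge42$ by (G3), and $\mu(D')\ge41$ by (G1). Applying this to single vertices gives $\mu(\Gamma)\ge41\,v(\Gamma)/2$.

The graphs $\Gamma$ of different phases use disjoint subsets of $C$. Hence $\sum v(\Gamma)\le202/41<5$. A nonempty $\Gamma$ contributes at most $v(\Gamma)-1$ edges to $F$. So $|F\cap C|\le2$, unless only one $\Gamma$ is nonempty, it has four vertices, and $F_2$ contains a spanning tree of it.

In that case no edge of $C$ was contracted before $\Gamma$ was formed. Each vertex of $\Gamma$ therefore lies on one side of the cut, and $\Gamma$ is bipartite. Its underlying simple graph is not a tree, since three disjoint cuts would have mass at least $123>101$. So it is a 4-cycle. The three edges of $F\cap C$ form a path whose ends are joined by an edge of $C_{j+1}$, and the algorithm lists them.
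\end{proof}

Lemmas~\ref{lem:good} and~\ref{lem:three} prove Theorem~\ref{thm:tree}.

\section{Approximating Near-Minimum Cuts}\label{sec:eval}

We return to the weighted graph $G$. Fix a numbering of $V$ and a root $r\in V$, and represent each cut by its side that avoids $r$. We show that cuts of small slack can be estimated with an error much smaller than the bound on their slack.

\begin{theorem}\label{thm:eval}
Suppose we are given a number $0<\Delta\le\lambda/b$ and a list $\cF$ of $nb^{O(1)}$ simple cuts, each of slack at most $\Delta$. Then w.h.p.\ we can estimate $w(\partial U)$ for all $U\in\cF$, with additive error at most $\Delta/b^2$, in $O(m)+nb^{O(1)}$ work and $O(\log n)$ depth.
\end{theorem}

We use the identity
\begin{equation}\label{eq:cut}
w(\partial U)=\sum_{u\in U}w(\partial\{u\})-2\sum_{e\in E}w(e)\,[e\subseteq U].
\end{equation}
The first sum is obtained from prefix sums of the weighted degrees. For the second, edges that lie in the same members of $\cF$ are interchangeable.

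\begin{definition}[Type]
The \emph{type} of an edge $e$ with respect to $\cF$ is $\{U\in\cF: e\subseteq U\}$.
\end{definition}

\subsection{Few Types per Vertex}

Two cuts $S$ and $U$ \emph{cross} if they divide $V$ into four nonempty \emph{corners}. The next lemma is an uncrossing argument of the kind behind the cactus and polygon representations of cuts \cite{DKL76,Ben95}.

\begin{lemma}\label{lem:classes}
For each $S\in\cF$ there are a set $Z_S\subseteq\partial S$ of weight $O(\Delta)$ and a partition of $\partial S\setminus Z_S$ into at most four classes with the following property. For every $U\in\cF$ that crosses $S$, the value $[e\subseteq U]$ is constant on each class.
\end{lemma}

\begin{proof}
If no member of $\cF$ crosses $S$, use one class. Otherwise, call $A$ a \emph{trace} if $A=S\cap U$ or $A=S\setminus U$ for some $U\in\cF$ that crosses $S$. The boundaries of the four corners of $S$ and $U$ have total weight at most $2w(\partial S)+2w(\partial U)\le4\lambda+4\Delta$. So each corner has slack at most $4\Delta$, and every trace satisfies
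\begin{align}
w(A,V\setminus S)&=\tfrac12\bigl(w(\partial A)+w(\partial S)-w(\partial(S\setminus A))\bigr)\ge\lambda/2-2\Delta,\label{eq:out}\\
w(A,S\setminus A)&=\tfrac12\bigl(w(\partial A)+w(\partial(S\setminus A))-w(\partial S)\bigr)\le\lambda/2+4\Delta.\label{eq:in}
\end{align}
Two traces cannot divide $S$ into four nonempty parts. By \eqref{eq:in}, the boundaries of those parts would have total weight at most $3\lambda+17\Delta<4\lambda$.

It follows that distinct inclusion-minimal traces $A,A'$ are disjoint. Otherwise $A\cup A'=S$, and the trace $S\setminus A'$ is a proper subset of $A$. By \eqref{eq:out} there are at most two minimal traces. For each $U$ that crosses $S$, both $S\cap U$ and $S\setminus U$ contain one. So there are exactly two, $A_1$ and $A_2$, and each such $U$ contains one of them and avoids the other.

The same argument in $V\setminus S$ gives sets $B_1$ and $B_2$. For $i,j\in\{1,2\}$, let the edges between $A_i$ and $B_j$ form a class. By \eqref{eq:out} and its analogue for $B_1,B_2$, the remaining edges of $\partial S$ weigh at most $10\Delta$.
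\end{proof}

\begin{lemma}\label{lem:types}
There is an edge set $Z^*$ of weight $O(|\cF|\Delta)$ such that every other edge can be assigned to one of its ends, with each vertex receiving edges of only $O(\log n)$ types.
\end{lemma}

\begin{proof}
Let $Z^*=\bigcup_{S\in\cF}Z_S$. Start from the partition $\{V\}$ and refine it by the distinct members of $\cF$ in order of nonincreasing size, as in Dahlhaus's algorithm for overlapping sets \cite{Dah00}. The parts that arise form a binary tree. An internal node $X$ is split by some $S_X\in\cF$ into $X\cap S_X$ and $X\setminus S_X$.

Let $e\notin Z^*$, and let $X$ be the lowest node containing both its ends. If $X$ is a leaf, then $X$ determines the type of $e$, and we assign $e$ to either end. Otherwise $e\in\partial S_X$. We claim that $X$ and the class of $e$ in $\partial S_X$ determine its type. A set $U$ that precedes $S_X$ contains $X$ or avoids it. Any other $U$ is no larger than $S_X$, and both avoid $r$. So $U$ is contained in $S_X$, is disjoint from it, or crosses it. In the first two cases $e\not\subseteq U$. In the third, Lemma~\ref{lem:classes} applies.

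Assign $e$ to its end in the smaller child of $X$. A vertex lies in the smaller child of at most $\log_2 n$ nodes, so it receives at most $4\log_2n+1$ types.
\end{proof}

\subsection{Grouping Edges by Type}

The algorithm computes neither $Z^*$ nor the assignment. Their existence ensures that merging equal types within short stretches of the adjacency arrays is effective. Put $\ell=\lceil\log_2n\rceil$ and $m'=m/\ell+n\ell^2$.

\begin{lemma}\label{lem:group}
Let $\cF$ be a nonempty list as in Theorem~\ref{thm:eval}. With $O(m)+nb^{O(1)}$ work and $O(\log n)$ depth we can compute w.h.p.\ an edge set $Z$ of weight $O(|\cF|\Delta)$ and a partition of $E\setminus Z$ into $O(m')$ groups. Each group is stored contiguously and consists of edges of one type.
\end{lemma}

\begin{proof}
Give each $U\in\cF$ a random label of $O(\log n)$ bits. The \emph{fingerprint} of an edge is the sum of the labels in its type. W.h.p.\ different types have different fingerprints. Each $U\times U$ is a disjoint union of $b^{O(1)}$ boxes, so Lemma~\ref{lem:range}(b) computes all fingerprints.

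Cut the adjacency arrays into at most $2m/\ell^3+n$ \emph{chunks} of at most $\ell^3$ consecutive entries. Each chunk independently draws a universal hash function with range $[\ell^7]$ and applies it to its fingerprints. Stably sort all $2m$ entries by these hash values. A \emph{run} is a maximal stretch of equal fingerprints in the sorted array, and it is \emph{long} if it has at least $\ell$ entries.

Each long run defines a group, so there are at most $2m/\ell$ such groups. An edge with an entry in a long run joins the group of one such run. The other edges are \emph{loose}. A loose edge of weight more than $|\cF|\Delta/m'$ forms a group by itself, and the remaining loose edges form $Z$. All these steps take linear work.

We claim that w.h.p.\ only $O(m')$ loose edges lie outside $Z^*$. Call a chunk \emph{clean} if its hash function is injective on its fingerprints. A chunk is unclean with probability $O(1/\ell)$, independently of the others. By the Chernoff bound, w.h.p.\ the unclean chunks hold $O(m')$ entries. In a clean chunk, the entries of one type end up in one run, because the sort is stable. So each type accounts for fewer than $\ell$ loose edges of that chunk. Count each loose edge outside $Z^*$ at the end to which Lemma~\ref{lem:types} assigns it. A clean chunk is then counted $O(\ell^2)$ times, which proves the claim.

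The set $Z^*$ contains $O(m')$ edges of weight more than $|\cF|\Delta/m'$. Hence there are $O(m')$ groups. Also, $w(Z)\le w(Z^*)+O(m')\cdot|\cF|\Delta/m'=O(|\cF|\Delta)$.
\end{proof}

\subsection{Sampling the Remaining Edges}

The groups are few enough to sort. Sampling $Z$ directly is not accurate enough, because a single cut may contain most of its weight. Instead we give each edge of $Z$ a representative that agrees with it on most cuts, and sample only the difference.

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Let $q=|\cF|$. We show how to finish all but at most $q/b$ of the cuts. Repeating this $O(1)$ times on the unfinished cuts proves the theorem.

\paragraph{Representatives.} Let $k\ge1$ be least with $b^k\ge q$, so that $k=O(1)$. Put $\cF_k=\cF$. For $0<i<k$, let $\cF_i$ consist of $b^i$ independent uniform draws from $\cF$. For each $1\le i\le k$, apply Lemma~\ref{lem:group} to $\cF_i$ to obtain a set $Z_i$ and groups. For $i=0$, put $Z_0=\emptyset$ and let $E$ be a single group.

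The \emph{level} of an edge $e$ is the largest $i$ with $e\notin Z_i$. Its \emph{representative} $\bar e$ is the first edge of its group at that level. Define
\[
\delta_e(U)=[e\subseteq U]-[\bar e\subseteq U],\qquad \nu(U)=\sum_{e\in E}w(e)\,|\delta_e(U)| .
\]
Edges of level $k$ have $\delta_e(U)=0$ for all $U\in\cF$. Edges of level $i<k$ lie in $Z_{i+1}$, so they weigh $O(b^{i+1}\Delta)$ in total. By a union bound over all pairs of edges, w.h.p.\ any two edges with the same type for $\cF_i$ disagree on only $O(q\log n/b^i)$ members of $\cF$. For $i=0$ this bound is trivial. Consequently
\[
\sum_{U\in\cF}\nu(U)\le\sum_{i<k}O(b^{i+1}\Delta)\cdot O(q\log n/b^i)\le qb^2\Delta .
\]
So all but at most $q/b$ cuts have $\nu(U)\le b^3\Delta$.

\paragraph{Estimates.} The second sum in \eqref{eq:cut} equals
\[
\sum_{e\in E}w(e)[\bar e\subseteq U]+\sum_{e\in Z_k}w(e)\delta_e(U).
\]
We compute the first term exactly. Segmented sums move the weight of each edge to its representative. There are $O(m')$ representatives, so Lemma~\ref{lem:range}(a) takes $O(m)+nb^{O(1)}$ work.

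If $Z_k$ is empty we are done. Otherwise draw $s=\lceil w(Z_k)b^8/\Delta\rceil=O(qb^8)$ edges from $Z_k$, independently and in proportion to weight. Give each the weight $\vartheta=w(Z_k)/s\le\Delta/b^8$. This yields unbiased estimates of the second term and of $\nu(U)$. Lemma~\ref{lem:range}(a) computes both in $nb^{O(1)}$ work, because
\[
|\delta_e(U)|=[e\subseteq U]+[\bar e\subseteq U]-2[e\subseteq U][\bar e\subseteq U]
\]
and the last product tests whether a point of $[n]^4$ lies in $U^4$.

Each estimate is a sum of independent terms of absolute value at most $\vartheta$, and has variance at most $\vartheta\nu(U)$. By Bernstein's inequality, w.h.p.\ both errors are
\[
O\Bigl(\sqrt{\vartheta\,\nu(U)\log n}+\vartheta\log n\Bigr).
\]
Declare $U$ finished if the estimate of $\nu(U)$ is at most $2b^3\Delta$. Every cut with $\nu(U)\le b^3\Delta$ is then finished. Every finished cut has $\nu(U)\le4b^3\Delta$, so its error in \eqref{eq:cut} is $O(\Delta b^{-5/2}\sqrt{\log n})\le\Delta/b^2$.
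\end{proof}

\section{Exact Min-Cut}\label{sec:exact}

Let $H$, $\rho$ and $U^*$ be as in Lemma~\ref{lem:skeleton}. Let $\kappa$ be the edge connectivity of $H$, and let $C=\partial_HU^*$. Then $\kappa\le|C|\le\min\{1.01\kappa,3b^9\}$.

\subsection{From Trees to Monge Matrices}

A matrix $f$ is \emph{Monge} if $f(i,j)+f(i',j')\le f(i,j')+f(i',j)$ whenever $i<i'$ and $j<j'$. A \emph{cut matrix} is an implicit matrix whose entries are cuts of $H$, and whose values are Monge both in $H$ and in $G$.

Mukhopadhyay and Nanongkai \cite{MN20} found this structure on tree paths (see also \cite{GMW21}), and they used sampled edges to locate the partner of a tree edge. Since a small success probability is enough for us, a single sample places both tree edges on one path.

\begin{lemma}\label{lem:matrices}
Given a spanning tree $T$ of $H$, with $nb^{O(1)}$ work and $O(\log n)$ depth we can construct cut matrices with $O(n\log n)$ rows and columns in total. Each entry is given by two edges of $T$. If $|T\cap C|=2$, then $U^*$ is an entry with probability $\Omega(1/\log n)$.
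\end{lemma}

\begin{proof}
For $e\in T$, let $X_e$ be the set of edges of $H$ between the two components of $T-e$. Choose $a$ uniformly from $\{1,\dots,\lceil\log_2|E(H)|\rceil+1\}$, and mark each edge of $H$ independently with probability $2^{-a}$. Give the edges distinct nonzero identifiers. For each $e\in T$, compute the XOR of the identifiers of the marked edges of $X_e$. This is a subtree sum, since edges inside a subtree cancel. If the result is the identifier of an edge $g\in X_e$, put $e$ in the class of $g$.

The classes are disjoint, and the class of $g$ lies on the tree path between the ends of $g$. Sort it along this path as $e_1,\dots,e_k$. Let $S_i$ be the component of $T-e_i$ that contains the start of the path, so $S_1\subset\dots\subset S_k$. For $i<j$, the edges $e_i,e_j$ determine the cut $S_j\setminus S_i$.

Form one matrix for each dyadic interval of indices. Its rows are the left half in decreasing order, and its columns are the right half in increasing order. Every pair occurs in some matrix. For $i'<i<j<j'$, the sets $S_j\setminus S_{i'}$ and $S_{j'}\setminus S_i$ have intersection $S_j\setminus S_i$ and union $S_{j'}\setminus S_{i'}$. The Monge inequality is therefore submodularity of the cut function.

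Suppose that $T\cap C=\{e,e'\}$. Then $C=X_e\triangle X_{e'}$ and $|X_e|,|X_{e'}|\ge\kappa$. Hence $|X_e\cap X_{e'}|\ge0.495\kappa$, and so $|X_e\cap X_{e'}|\ge0.3\,|X_e\cup X_{e'}|$. One value of $a$ has $1/4<2^{-a}|X_e\cup X_{e'}|\le1/2$. For this value, with constant probability exactly one edge of the union is marked and it lies in the intersection. Then $e$ and $e'$ are in the same class.
\end{proof}

\subsection{Searching with Approximate Entries}

The usual divide-and-conquer search for row minima tolerates small errors.

\begin{lemma}\label{lem:search}
Consider Monge matrices with at most $n$ rows each, and with $N\le n^{O(1)}$ rows and columns in total. Suppose that a query to an entry returns either $\infty$ or an estimate with error at most $\eta$. Suppose also that it never returns $\infty$ for an entry within $4h\eta$ of its row minimum. Then $h$ batches of $O(bN)$ queries find, in every row, an entry within $(4h+2)\eta$ of the row minimum, together with a finite estimate of it. The additional cost is $O(bN\log n)$ work and $O(\log n)$ depth.
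\end{lemma}

\begin{proof}
A subproblem consists of consecutive rows and an interval $I$ of columns. We maintain that after $s$ batches, the minimum of each remaining row over its interval is within $4s\eta$ of its true minimum.

In a subproblem with $k$ rows, choose $b$ pivot rows that leave gaps of at most $k/b$ rows. If $k\le b$, choose all rows. Query their entries in $I$. For a pivot $p$, report the column $c_p$ with the least estimate. Its entry is within $2\eta$ of the minimum of row $p$ over $I$.

Let $\bar c_p$ be the maximum of $c_{p'}$ over pivots $p'\le p$ of the subproblem. If $\bar c_p=c_{p'}>c_p$, the Monge inequality gives
\[
f(p,\bar c_p)-f(p,c_p)\le f(p',c_{p'})-f(p',c_p)\le2\eta .
\]
So $f(p,\bar c_p)$ is within $4\eta$ of the minimum of row $p$ over $I$.

The rows between consecutive pivots $p<p''$ form a new subproblem with columns $[\bar c_p,\bar c_{p''}]$. For the first and last gaps, the ends of $I$ replace the missing bounds. If $i>p$ and $j\in I$ has $j<\bar c_p$, then
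\[
f(i,\bar c_p)-f(i,j)\le f(p,\bar c_p)-f(p,j)\le4\eta .
\]
The case $i<p''$ and $j>\bar c_{p''}$ is symmetric. This maintains the invariant. Each pivot increases the total length of the intervals by at most one, so each batch has $O(bN)$ queries. After $h$ batches no row remains.
\end{proof}

\subsection{Optimal Work and Depth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build the skeleton, generate candidate cuts, and then narrow them down.

\paragraph{Candidates.} For each guess of $\kappa$ in $\{1,\dots,3b^9\}$, run $b^{O(1)}$ independent copies of Algorithm~\ref{alg:tree} in parallel. The cost of a copy does not depend on whether the guess is right. Apply Lemma~\ref{lem:matrices} to each returned tree. Add a $1\times1$ matrix for the cut of each single tree edge and of each listed triple. The matrices have $nb^{O(1)}$ rows and columns in total. By Theorem~\ref{thm:tree} and Lemma~\ref{lem:matrices}, w.h.p.\ some entry is $U^*$.

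Root every tree at the part containing $r$. A tree numbers $V$ part by part in preorder, and in this numbering each of its entries is a union of $O(1)$ intervals. Applying Lemma~\ref{lem:range}(a) to $H$ once per tree, we can compute the \emph{skeleton estimates} $|\partial_HU|/\rho$ of $nb^{O(1)}$ entries in $nb^{O(1)}$ work.

\paragraph{A common numbering.} Fix any spanning tree $T_0$ of $H$. An entry of slack at most $\lambda$ has at most $5b^9$ edges in $H$, and so at most that many in $T_0$. It is therefore a union of $O(b^9)$ intervals in the numbering of $T_0$. Lemma~\ref{lem:range}(c), applied once per tree, converts such entries to this numbering. Thus \emph{one} call to Theorem~\ref{thm:eval} can serve entries of all the trees.

\paragraph{Stages.} First apply Lemma~\ref{lem:search} with $\eta=0$ to the skeleton estimates, which form Monge matrices. Let $\lambda_1$ be the least row minimum found, so $\lambda_1=(1\pm b^{-3})\lambda$. Put $\Delta_i=\lambda_1/(2b^i)$ for $i\ge1$, so $\Delta_i\le\lambda/b$. Stage $i$ starts with a number $\lambda_i$ and a set of \emph{active} rows such that:
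\begin{enumerate}
\item[(I1)] $|\lambda_i-\lambda|\le\Delta_i/10$;
\item[(I2)] every active row has an entry of slack at most $\Delta_i/4$;
\item[(I3)] every row containing a minimum cut is active.
\end{enumerate}
For stage 1, activate the rows whose least skeleton estimate is at most $\lambda_1+\Delta_1/8$. The conditions hold because skeleton estimates have relative error at most $b^{-3}$.

In stage $i$ we answer a batch of queries as follows. Start from the skeleton estimates. For $s=1,\dots,i$ in turn, answer $\infty$ for the entries whose current estimate exceeds $\lambda_s+\frac34\Delta_s$. Then estimate the remaining entries afresh by Theorem~\ref{thm:eval} with $\Delta=\Delta_s$.

At step $s=1$ the estimates have relative error at most $b^{-3}$. At a later step they have additive error at most $\Delta_{s-1}/b^2=\Delta_s/b$. By (I1), the entries that survive step $s$ have slack at most $\Delta_s$, as Theorem~\ref{thm:eval} requires. For the same reason, an entry of slack at most $\Delta_i/2$ survives every step. The final error is at most $\eta=\Delta_i/b^2$.

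By (I2), these answers meet the assumptions of Lemma~\ref{lem:search} on the active rows. Run that search, with fresh randomness for each batch. It estimates each active row minimum with error $O(\eta)=O(\Delta_{i+1}/b)$. Let $\lambda_{i+1}$ be the least of these estimates, and keep active the rows whose estimate is at most $\lambda_{i+1}+\Delta_{i+1}/8$. This gives (I1)--(I3) for stage $i+1$.

\paragraph{Termination and cost.} Stop after the first stage with $\Delta_i<1$. Every entry reported in that stage has slack at most $\Delta_i/4+O(\eta)<1$. The weights are integers, so it is a minimum cut. We output one such entry and compute its weight directly.

Since $\lambda\le n^{O(1)}$, there are $O(1)$ stages. Each has $h$ batches, and each batch makes $O(1)$ calls to Theorem~\ref{thm:eval}. The whole algorithm is thus a sequence of $O(1)$ steps, each with $O(m)+nb^{O(1)}$ work and $O(\log n)$ depth. Choosing $h$ large enough in terms of $\epsilon$ proves the theorem.
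\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Proceed as above up to stage 1; so far nothing depends on the size or integrality of the weights. In stage 1, discard entries by their skeleton estimates as before, and convert the others to the common numbering. Evaluate them exactly by applying the concurrent-write version of Lemma~\ref{lem:range}(a) to all $m$ edges. Lemma~\ref{lem:search} with $\eta=0$ finds the exact minimum of every active row. By (I3), the least of these is a minimum cut.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:range}}

Write coordinates in base $b$ with $h$ digits. A \emph{block} is the set of numbers with a given prefix, and a \emph{cell} is a product of $d$ blocks. An interval splits into at most $2hb$ blocks, so a box splits into $O(b^d)$ cells. A point lies in $(h+1)^d=O(1)$ cells.

\paragraph{Preprocessing.} The name of a cell is a string of $O(1)$ symbols, each a digit or a separator. Store the names of the cells used by the boxes in a trie, in which every node has an array of $b+1$ child pointers. We build it level by level, sorting the prefixes to remove duplicates. This takes $qb^{O(1)}$ work and $O(\log n)$ depth with exclusive writes. A processor can then find the index of a cell, or learn that it is unused, with $O(1)$ reads.

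\paragraph{Part (a).} Each point emits its weight together with the index of each used cell that contains it. Sort these $O(p)$ records by index, and sum the weights in each cell. Each box then adds up its cells. With concurrent writes, $N$ integers from $[N]$ can be sorted w.h.p.\ in $O(N)$ work and $O(\log N)$ depth \cite{RR89}. Using this with $N=O(p)+(n+q)b^{O(1)}$ gives the second bound.

\paragraph{Part (b).} During preprocessing, store with each cell the total weight of the boxes that use it. Each point adds up the values of its $O(1)$ cells. The points are not sorted.

\paragraph{Part (c).} Represent each vertex by the point formed by its two numbers. Part (a) then gives $|U\cap I|$ for a listed set $U$ and a block $I$ of the second numbering. Descend through the $h$ levels of blocks. Output a block if it lies in $U$, drop it if it avoids $U$, and otherwise examine its $b$ children. A block of the last kind contains an endpoint of one of the promised intervals, so there are $b^{O(1)}$ of them per set and level. \qed

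\end{document}
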